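# A short proof that the Minimalist Foundation is compatible with homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contente and Maietti proved that both levels of the Minimalist Foundation translate into homotopy type theory in a way that preserves the meaning of all constructors. For the extensional level they use a partial, multivalued interpretation and a coherence theory of canonical isomorphisms. We give a proof that needs neither. We label the elements of every type injectively by iterative sets, and we let type families depend on labels. The interpretation then becomes a total recursion on raw syntax, and coherence is just the injectivity of labels.

## 1. The theorem

The Minimalist Foundation [M] has an intensional level **mTT** and an extensional level **emTT**. The latter has equality reflection, proof-irrelevant propositions, effective quotients and power collections. Compatibility with homotopy type theory asks for translations that follow this dictionary.

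| Minimalist Foundation | HoTT |
|---|---|
| set; collection | h-set in $\mathcal U_0$; h-set in $\mathcal U_1$ |
| small proposition; proposition | h-proposition in $\mathcal U_0$; h-proposition in $\mathcal U_1$ |
| $N_0,\ N_1,\ \Sigma,\ \Pi,\ +,\ \mathsf{List},\ A/R$ | $\mathbf 0,\ \mathbf 1,\ \Sigma,\ \Pi,\ +,\ \mathsf{List}$, set quotient |
| $\bot,\ \wedge,\ \to,\ \forall,\ \vee,\ \exists$ | $\mathbf 0,\ \times,\ \to,\ \Pi$, truncated $+$, truncated $\Sigma$ |
| $\mathsf{prop_s}$ in mTT; $\mathcal P(1)$ in emTT | $\mathsf{Prop}_0$ |
| $\mathsf{Id}$ in mTT; $\mathsf{Eq}$ in emTT | identity type |

Here $\mathsf{Prop}_i:=\sum_{X:\mathcal U_i}\mathsf{isProp}(X)$. We regard the collections $A\to\mathsf{prop_s}$ and $A\to\mathcal P(1)$ as instances of $\Pi$.

HoTT is the theory of [UF]. It has cumulative univalent universes, inductive types including lists and W-types, propositional truncations, and set quotients. As in [CM], quotients stay in their universe and truncation computes judgementally on points. In HoTT we write $\equiv$ for judgemental equality and $=$ for the identity type.

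**Theorem** (Contente–Maietti [CM]). *There are effective translations $(-)^\bullet$ of mTT and $(-)^*$ of emTT into HoTT. They send contexts to contexts, types to types of the kind given in the dictionary, and terms of a type to terms of its translation. Moreover:*

**I.** *For mTT, the dictionary holds judgementally and term constructors go to their counterparts. Judgemental equalities of types and terms go to judgemental equalities.*

**II.** *For emTT:*

* **(a)** *The dictionary holds judgementally, except that $\mathsf{Eq}(A,a,b)^*$ is an h-proposition equivalent, and hence equal, to $a^*=b^*$. The type $A^*$ does not depend on a derivation, and $a^*$ depends on one only up to $=$.*
* **(b)** *If $a=b\in A$ is derivable, then HoTT proves $a^*=b^*$. If $A=B$ is derivable, then HoTT proves $A^*=B^*$.*
* **(c)** *Each $A^*$ carries an injection into one fixed h-set $V$. Call a bijection that commutes with such injections a* coercion. *Transport along $A^*=B^*$ in (b) is a coercion, and every diagram of coercions commutes.*
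* **(d)** *The translation preserves conversion, substitution and all term constructors, up to $=$ and the insertion of coercions.*

The exception in (a) loses nothing against [CM], whose target category identifies equivalent propositions. It is also forced: emTT declares $\mathsf{Eq}(\mathcal P(1),a,b)$ small, while the identity types of $\mathsf{Prop}_0$ lie in $\mathcal U_1$.

### Previous work

Part I is a direct translation, and the difficulty lies in Part II. To our knowledge the only previous proof is that of [CM], which builds on [H, M]. It has four stages.

1. Define an inductive-recursive universe of h-sets and a family of canonical isomorphisms over it.
2. Prove that these isomorphisms are stable under substitution and include all transports.
3. Prove by a simultaneous induction that they include identities, are unique, compose and have canonical inverses.
4. Interpret emTT in the resulting quotient category by a partial multivalued map that inserts these isomorphisms.

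Iterative sets are due to Aczel [A1], and their univalent form to Gylterud [G]. They give models of extensional type theory [P, GGMS, NW]. In particular, Gratzer, Gylterud, Mörtberg and Stenholm observe that the usual type formers preserve embeddability into the iterative sets. These works do not treat the Minimalist Foundation. Passing from a model to an interpretation of raw syntax is also a separate and usually laborious step; see [Pi]. Untyped set-theoretic readings of terms appear in [A2] and, for emTT with first-order set theory as the target, in [MS]. We borrow the universe, the embeddings and most of the term encodings from these sources, and we prove what we need about them.

### What is new

The proof of Part II is new. We interpret types by HoTT's own type formers, but index every family by *untyped labels*. Then $B(a)$ makes sense before $a$ is known to be well typed, so the interpretation involves no transport and no partiality. Typed terms are extracted only after soundness is proved. Stages 1–3 are replaced by two short lemmas and a table of labels, and stage 4 by a structural recursion.

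We use full univalence and one W-type from the start, whereas [CM] need full univalence only to turn isomorphisms into identities. We use no induction-recursion, choice, excluded middle or resizing.

From [UF] we use these textbook facts:

* function and propositional extensionality, and the closure properties of h-sets and h-propositions;
* the induction principle of the quotient map $q:X\to X/R$, for any h-propositional relation $R$ (§6.10);
* effectiveness: $qu=qu'\leftrightarrow R(u,u')$ when $R$ is an equivalence relation (§10.1.3);
* for $T:\mathcal U_1$, taking fibres is an equivalence $\big(\sum_{X:\mathcal U_1}(X\to T)\big)\simeq(T\to\mathcal U_1)$ (Theorem 4.8.3).

## 2. Labelled sets

Let $T:\mathcal U_1$ and $i\in\{0,1\}$. Let $\mathsf{Sub}_i(T)$ be the type of all $X:\mathcal U_i$ equipped with an embedding $\ell:X\to T$. We call $X$ the *carrier* and $\ell u$ the *label* of $u$. Define *membership* by
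$$t\mathrel\varepsilon X\ :=\ \sum_{u:X}(\ell u=t).$$
This is an h-proposition, although it is not truncated.

**Lemma 1.** *$\mathsf{Sub}_i(T)$ is an h-set, and two of its elements are equal if and only if they have the same members.*

*Proof.* Taking fibres restricts to an equivalence $\mathsf{Sub}_1(T)\simeq(T\to\mathsf{Prop}_1)$. For the latter type the claim follows from propositional and function extensionality. By univalence the inclusion $\mathcal U_0\to\mathcal U_1$ is an embedding, and hence so is $\mathsf{Sub}_0(T)\to\mathsf{Sub}_1(T)$. ∎

**Lemma 2** (Aczel, Gylterud). *There is an h-set $V:\mathcal U_1$ with $V\simeq\mathsf{Sub}_0(V)$ whose equality is equivalent to a relation ${\approx}:V\to V\to\mathsf{Prop}_0$.*

*Proof.* Let $W:\mathcal U_1$ be the W-type of trees $\sup(X,f)$, where $X:\mathcal U_0$ and $f:X\to W$. Recursively, call $\sup(X,f)$ *good* if $f$ is an embedding and every $fx$ is good. This is an h-proposition. Let $V$ be the subtype of good trees.

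A map into $V$ is an embedding exactly when its composite into $W$ is one. So $\sup$ restricts to an equivalence $\mathsf{Sub}_0(V)\simeq V$, and $V$ is an h-set by Lemma 1.

Define recursively
$$\sup(X,f)\approx\sup(Y,g)\ :=\ (\forall x\,\exists y.\ fx\approx gy)\wedge(\forall y\,\exists x.\ fx\approx gy).$$
By induction on the first tree, for good trees this says that they have the same members. By Lemma 1 it therefore says that they are equal. ∎

We identify $V$ with $\mathsf{Sub}_0(V)$. A **labelled set** is an element of $\mathsf{Sub}_1(V)$, that is, an h-set with an injection into $V$. It is *small* if its carrier is in $\mathcal U_0$.

For $I:\mathcal U_0$ and $f:I\to V$, the quotient of $I$ by $fi\approx fj$ is small and injects into $V$. This gives an element $\{fi\mid i:I\}$ of $V$ whose members form the image of $f$. In this notation an index may range over the members of an element of $V$. It may also be restricted by equations in $V$, read as $\approx$.

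Thus we have $0:=\varnothing$, $1:=\{0\}$, unordered pairs and unions. We also have Kuratowski pairs $\langle x,y\rangle:=\{\{x\},\{x,y\}\}$, which determine $x$ and $y$ and differ from $0$. For $z,f,v:V$, a small labelled set $X$ and $g:X\to V$, put
$$
\begin{aligned}
\pi_i z&:=\textstyle\bigcup\{x_i\mid x_1,x_2\mathrel\varepsilon\bigcup z,\ z=\langle x_1,x_2\rangle\},\\
f\cdot v&:=\textstyle\bigcup\{\pi_2z\mid z\mathrel\varepsilon f,\ \pi_1z=v\},\\
\mathrm{gr}(g)&:=\{\langle\ell u,gu\rangle\mid u:X\}.
\end{aligned}
$$
The union of an inhabited constant family is its value. Hence
$$\pi_i\langle x_1,x_2\rangle=x_i,\qquad \mathrm{gr}(g)\cdot\ell u=gu.\tag{1}$$

## 3. Interpreting the raw syntax of emTT

As usual, raw terms carry type annotations [MS, MSa]. We need those on $\lambda x^A.b$, on $[a]_{A/R}$ and on $\mathsf{El}^A_{\mathsf{List}}$, and we ignore any others.

Call a type expression *small* if $\mathcal P(1)$ occurs in it only inside terms or as the first argument of $\mathsf{Eq}$. Substitution does not affect smallness. By the formation rules, all sets and small propositions are small. We may therefore require the following expressions to be small: the three annotations above, the domain of a $\Pi$, both parts of a quotient, and $\varphi$ in $[\varphi]$. The rules put only sets and small propositions in these positions.

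Let $E$ be a raw expression. By structural recursion we define a HoTT term $[\![E]\!]$ in which every free variable of $E$ has type $V$.

* A term denotes an element of $V$.
* A type denotes a labelled set. Its carrier is in $\mathcal U_0$ if the type is small, and is an h-proposition if the type is a proposition.

We omit the brackets $[\![\ ]\!]$ in HoTT formulas. If $E$ lies under a binder $x$, then $E(v)$ means $[\![E]\!][v/x]$. This is defined for *every* $v:V$.

### Types

| Type | Carrier | Labels |
|---|---|---|
| $N_0$ | $\mathbf 0$ | none |
| $N_1$ | $\mathbf 1$ | $\ell{\star}=0$ |
| $\Sigma_{x\in A}B$ | $\sum_{u:A}B(\ell u)$ | $\ell(u,w)=\langle\ell u,\ell w\rangle$ |
| $\Pi_{x\in A}B$ | $\prod_{u:A}B(\ell u)$ | $\ell f=\mathrm{gr}(u\mapsto\ell(fu))$ |
| $A+B$ | $A+B$ | $\ell(\mathsf{inl}\,u)=\langle0,\ell u\rangle$, $\ \ell(\mathsf{inr}\,w)=\langle1,\ell w\rangle$ |
| $\mathsf{List}(A)$ | $\mathsf{List}(A)$ | $\ell\,\mathsf{nil}=0$, $\ \ell\,\mathsf{cons}(s,u)=\langle\ell s,\ell u\rangle$ |
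| $A/R$ | the quotient of $A$ by $R(\ell u,\ell u')$ | $\ell c=\{\ell u\mid u:A,\ qu=c\}$ |
| $\mathcal P(1)$ | $\mathsf{Prop}_0$ | $\ell P=\{0\mid p:P\}$ |
| $\bot,\ \varphi\wedge\psi,\ \varphi\to\psi,\ \varphi\vee\psi$ | $\mathbf 0,\ \varphi\times\psi,\ \varphi\to\psi,\ \Vert\varphi+\psi\Vert$ | $0$ |
| $\forall_{x\in A}\varphi,\ \exists_{x\in A}\varphi$ | $\prod_{u:A}\varphi(\ell u),\ \Vert\sum_{u:A}\varphi(\ell u)\Vert$ | $0$ |
| $\mathsf{Eq}(A,a,b)$ | $(a\approx b)\times\sum_{u:A}(\ell u\approx a)$ | $0$ |

The last carrier says that $a=b$ and $a\mathrel\varepsilon A$. When $A$ is $\mathcal P(1)$, we replace its second factor by the small proposition "every member of $a$ is $\approx0$". This is equivalent, since such an $a$ is the label of the proposition "the carrier of $a$ is merely inhabited".

Each labelling is injective:

* For $N_0$, $N_1$ and propositions, the carrier is an h-proposition.
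* For $\Sigma$, equal labels give $u=u'$. After path induction on this identity they give $w=w'$.
* For $\Pi$, equation (1) gives $\ell f\cdot\ell u=\ell(fu)$. Now use function extensionality.
* For $+$, use the injectivity of pairing and $0\neq1$. For lists, use induction, the injectivity of pairing and $\langle x,y\rangle\ne0$.
* For quotients, $\ell u\mathrel\varepsilon\ell c$ holds exactly when $qu=c$, and $q$ is surjective.
* For $\mathcal P(1)$, $0\mathrel\varepsilon\ell P$ holds exactly when $P$ does. Now use propositional extensionality.

### Terms

| Term | Value in $V$ |
|---|---|
| $x$ | $x$ |
| $\star,\ \mathsf{nil},\ \mathsf{true},\ \mathsf{El}_{N_0}(c)$ | $0$ |
| $\langle a,b\rangle,\ \mathsf{cons}(a,b)$ | $\langle a,b\rangle$ |
| $\mathsf{inl}\,a$; $\ \mathsf{inr}\,b$ | $\langle0,a\rangle$; $\ \langle1,b\rangle$ |
| $\lambda x^A.b$; $\ \mathsf{Ap}(f,a)$ | $\mathrm{gr}(u\mapsto b(\ell u))$, where $u:A$; $\ f\cdot a$ |
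| $[a]_{A/R}$ | $\mathrm{gr}(\ell\circ q)\cdot a$ |
| $[\varphi]$ | $\{0\mid p:\varphi\}$ |
| $\mathsf{El}_{N_1}(c,d)$ | $d$ |
| $\mathsf{El}_\Sigma(c,e)$ | $e(\pi_1c,\pi_2c)$ |
| $\mathsf{El}_+(c,d,e)$ | $\{\langle0,d(\pi_2c)\rangle,\langle1,e(\pi_2c)\rangle\}\cdot\pi_1c$ |
| $\mathsf{El}^A_{\mathsf{List}}(c,d,e)$ | $\mathrm{gr}(r)\cdot c$ |
| $\mathsf{El}_Q(c,e)$ | $\bigcup\{e(x)\mid x\mathrel\varepsilon c\}$ |

Here $r:\mathsf{List}(A)\to V$ is defined by $r(\mathsf{nil}):=d$ and $r(\mathsf{cons}(s,u)):=e(\ell s,\ell u,rs)$.

Each clause is a fixed HoTT expression in the interpretations of the subexpressions. Substitution does not change which clause applies. So, by induction on $E$,
$$[\![E[a/x]]\!]\equiv[\![E]\!]\big[[\![a]\!]/x\big].\tag{2}$$

## 4. Soundness

Given a context $\Gamma=(x_1\in A_1,\dots,x_n\in A_n)$, we work in HoTT with variables $x_i:V$ and hypotheses $x_i\mathrel\varepsilon A_i$. A judgement in context $\Gamma$ is *valid* if the corresponding statement below is provable there.

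| Judgement | Statement |
|---|---|
| $a\in A$ | $a\mathrel\varepsilon A$ |
| $a=b\in A$ | $a=b$ and $a\mathrel\varepsilon A$ |
| $A=B$, of any kind | $A=B$ as labelled sets |
| $A$ is a type, of any kind | if $A$ is $B/R$, then $R$ is an equivalence relation on the members of $B$; otherwise nothing |

**Proposition 3.** *Every derivable judgement of emTT is valid.*

*Proof.* We argue by induction on derivations, taking the rules of [M] in six groups. When a rule concludes with a term equation, the membership part is given by a premise or follows as for the typing rules. So we check only the equation.

**1. Structural rules.** The variable rule is a hypothesis. Weakening and exchange are immediate, and substitution follows from (2). Reflexivity, symmetry, transitivity, conversion and substitution of equals are properties of the identity type. The inclusions between the four kinds of type do not change the statement to be proved.

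**2. Formation and congruence.** Among the formation rules only the one for quotients has something to prove, and its premises say exactly that.

Consider the congruence rule of any type or term former other than the eliminators $\mathsf{El}$. Its clause is a function of its components. A component $B$ under a binder $x\in A$ is used only through $B\circ\ell$. The premises give $A=A'$, and $B(x)=B'(x)$ for all $x\mathrel\varepsilon A$. Since $B$ and $B'$ are defined on all of $V$, we can apply path induction to $A=A'$. Then $B\circ\ell=B'\circ\ell$ by function extensionality, so the two values agree.

The same argument covers the two bound variables of a quotient relation. Where a clause needs small types or propositions, equal labelled sets are also equal in $\mathsf{Sub}_0(V)$ by Lemma 1, or in $\mathsf{Prop}_i$ by propositional extensionality.

**3. The types $N_0$, $N_1$, $\Sigma$, $+$, $\mathsf{List}$ and $A/R$.** Let $D$ be one of these. Its constructors $k$ are among $\star$, pairing, $\mathsf{inl}$, $\mathsf{inr}$, $\mathsf{nil}$, $\mathsf{cons}$ and $[-]$. By the tables and (1), each agrees on labels with its HoTT counterpart $k'$:
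$$k(\ell\vec u)=\ell(k'\vec u).\tag{3}$$
This gives the introduction rules. With HoTT's induction principle for the carrier, it also lets us prove h-propositions about the members of $D$ by induction on constructors.

The elimination rule takes a family $C(z)$ over $D$ and a branch $e_k(\vec x)\in C(k\vec x)$ for each constructor. It concludes that $\mathsf{El}(c,\vec e)\in C(c)$ for $c\in D$. The branch for $\mathsf{cons}(s,x)$ has an extra argument in $C(s)$. For $A/R$ there is an extra premise: $e(x)=e(y)$ whenever $x,y\in A$ and $R(x,y)$.

Under these premises the computation rules
$$\mathsf{El}(k\vec x,\vec e)=e_k(\vec x)\tag{4}$$
hold for members $\vec x$, with $\mathsf{El}(s,\vec e)$ as the extra argument for $\mathsf{cons}$. Except for quotients, this is immediate from the tables, (1) and $0\ne1$. For a quotient, $e\circ\ell$ factors through $q$ because $V$ is an h-set. Hence $e$ is constant on the members of $[\ell u]=\ell(qu)$. One of these members is $\ell u$, so the union defining $\mathsf{El}_Q$ equals $e(\ell u)$.

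Induction on $z\mathrel\varepsilon D$, using (4), now gives $\mathsf{El}(z,\vec e)\mathrel\varepsilon C(z)$. This is the elimination rule. The same induction gives $\mathsf{El}(z,\vec e)=\mathsf{El}(z,\vec e\,')$ when the branches agree on members. This is the congruence rule.

Two rules for quotients remain. They say that $[a]=[b]$ if and only if $R(a,b)$, for $a,b\in A$. By (3) and injectivity, $[\ell u]=[\ell u']$ is equivalent to $qu=qu'$. By effectiveness this is equivalent to $R(\ell u,\ell u')$. Effectiveness applies because the premise "$A/R$ is a set" is valid.

**4. Products, including $A\to\mathcal P(1)$.** Suppose that $b(x)\mathrel\varepsilon B(x)$ for all $x\mathrel\varepsilon A$. Membership is a $\Sigma$-type, so projection gives $f:\prod_{u:A}B(\ell u)$ with $\ell(fu)=b(\ell u)$. Then $\lambda x^A.b$ denotes $\ell f$, which proves the introduction rule. By (1),
$$(\lambda x^A.b)\cdot\ell u=b(\ell u),\qquad \ell g\cdot\ell u=\ell(gu)\quad\text{for all }g:\textstyle\prod_{u:A}B(\ell u).$$
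The first equation is the $\beta$-rule. The second gives the application rule and the $\eta$-rule.

**5. Propositions.** We have $v\mathrel\varepsilon\varphi$ exactly when $v=0$ and $\varphi$ holds. This validates the rules that any two proofs are equal and that $\mathsf{true}$ proves every inhabited proposition.

It also shows that $\mathsf{true}\in\varphi$ asserts just $\varphi$, and that an assumption $x\in\varphi$ assumes just $\varphi$ and $x=0$. A quantifier over $u:A$, evaluated at $\ell u$, is a quantifier over the members of $A$. So the rules for connectives and quantifiers, which eliminate only into propositions, become the rules of intuitionistic logic for h-propositions.

Finally, $\mathsf{Eq}(A,a,b)$ holds exactly when $a=b$ and $a\mathrel\varepsilon A$. This gives both its introduction rule and equality reflection.

**6. The collection $\mathcal P(1)$.** The term $[\varphi]$ denotes the label of $\varphi:\mathsf{Prop}_0$, which gives the introduction rule. We have $\ell P=\ell Q$ if and only if $P\leftrightarrow Q$. This gives the two rules relating $[\varphi]=[\psi]$ to $\varphi\leftrightarrow\psi$.

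The $\eta$-rule is $U=[\mathsf{Eq}(\mathcal P(1),U,[\top])]$, where $\top$ is $\bot\to\bot$. It holds because, for $U=\ell P$, the proposition inside the outer brackets is equivalent to $P$. ∎

## 5. Proof of Part II

For $\Gamma=(x_1\in A_1,\dots,x_n\in A_n)$, define by recursion on its length
$$\Gamma^*:=(u_1:A_1^*,\dots,u_n:A_n^*),\qquad A^*:=[\![A]\!][\ell\vec u/\vec x],\qquad\bar a:=[\![a]\!][\ell\vec u/\vec x].$$
Here a labelled set used as a type means its carrier. By Section 3, $A^*$ has the required h-level and universe.

In $\Gamma^*$ the hypotheses $\ell u_i\mathrel\varepsilon A_i^*$ are witnessed by $(u_i,\mathsf{refl})$. So Proposition 3 effectively turns a derivation of $a\in A\ [\Gamma]$ into a HoTT term of type $\bar a\mathrel\varepsilon A^*$. Its two projections give
$$\Gamma^*\vdash a^*:A^*\qquad\text{and}\qquad\ell(a^*)=\bar a.\tag{5}$$
Everything else follows by comparing labels.

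**(a)** The dictionary is the carrier column of the table of types. For example, $(\Pi_{x\in A}B)^*\equiv\prod_{u:A^*}B^*$. For $a,b\in A$, the proposition $\mathsf{Eq}(A,a,b)^*$ is equivalent to $\bar a=\bar b$, and hence by (5) to $a^*=b^*$. The definition of $A^*$ uses no derivation, and (5) determines $a^*$ up to identity.

**(b)** Both claims follow from Proposition 3, the first by (5) and injectivity.

**(c)** By path induction, transport along an identity of labelled sets preserves labels. Identities, inverses and composites of coercions also preserve labels. Between two labelled sets there is at most one label-preserving map, because the labelling of the target is injective. So all diagrams of coercions commute. We write $\kappa$ for any coercion.

**(d)** *Conversion.* If $a\in A$ and $A=B$, then the translations of $a$ in $A^*$ and in $B^*$ both have label $\bar a$. So $\kappa$ takes the first to the second.

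*Substitution.* Let $a\in A$ and $b\in B\ [x\in A]$. By (2) and (5), $(B[a/x])^*=B^*[a^*/u]$ as labelled sets, and the elements $(b[a/x])^*$ and $b^*[a^*/u]$ have the same label. Hence
$$(b[a/x])^*=\kappa(b^*[a^*/u]).$$
The same argument applies to simultaneous substitutions, coercing each substituted term in turn.

*Variables, constructors and application.* By (1), (3) and (5), the two sides of each of the following equations have the same label:
$$x_i^*=u_i,\qquad(k\vec a)^*=k'(\kappa\vec a^{\,*}),\qquad[\varphi]^*=\varphi^*,$$
$$(\lambda x^A.b)^*=\lambda u.\,b^*,\qquad\mathsf{Ap}(f,a)^*=\kappa(f^*a^*).$$
Proofs of propositions are unique, so there is nothing to check for them.

*Eliminators.* By (3), the coerced branches $\kappa e_k^*$ have the types required by HoTT's eliminator for $D^*$ with motive $C^*$. For a quotient they also satisfy its compatibility condition, since transport preserves labels and $e$ agrees on related members. Let $h:\prod_{w:D^*}C^*$ be the resulting function. Induction on $w$, using (4), gives $\ell(hw)=\mathsf{El}(\ell w,\vec e)$. Taking $w=c^*$ gives $\mathsf{El}(c,\vec e)^*=\kappa(hc^*)$. ∎

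**Remark.** Coercions satisfy the clauses by which [CM] generate canonical isomorphisms. Any equivalence of propositions is a coercion. The map that a type former induces from coercions of its components is also one: by Lemma 1 and path induction it suffices to consider identities, which induce the identity. Since labelled sets already form an h-set, no quotient category is needed.

## 6. Proof of Part I

Here we follow the direct translation of [CM], which we include for completeness.

The theory mTT has the same set formers as emTT, except quotients. Its propositions have explicit proof terms and eliminate only into propositions. Its equality is the intensional $\mathsf{Id}$, and its computation rules for terms are $\beta$-rules. In place of $\mathcal P(1)$ it has a universe $\mathsf{prop_s}$ with a decoding $\tau$. Each former $F$ of small propositions has a code $\widehat F$ satisfying $\tau(\widehat F\vec c)=F(\tau\vec c)$, where $\tau$ is applied only to the propositional arguments.

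Fix closed HoTT terms, stated for $\mathcal U_1$, that prove the following standard facts:

* The set formers of the dictionary preserve h-sets, and $\mathsf{Prop}_0$ is an h-set.
* Its logical operations yield h-propositions, and the identity types of an h-set are h-propositions.
* Every h-proposition is an h-set.

By one recursion on annotated raw syntax we define $E^\bullet$, a witness $s_A$ for each type $A$, and a witness $p_\varphi$ for each proposition $\varphi$.

* Type formers follow the dictionary, and term constructors go to their counterparts. The introductions of $\vee$ and $\exists$ are followed by the truncation map. Their eliminations into $\psi$ use truncation elimination with $p_\psi$, followed by elimination of $+$ or $\Sigma$.
* The witness $p_\varphi$, and $s_A$ when $A$ is not a proposition, is the fixed term for the outer former applied to the data of the components. The witness $s_\varphi$ is obtained from $p_\varphi$ by the third fact.
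* Put $\tau(c)^\bullet:=\mathsf{pr}_1c^\bullet$ and $p_{\tau(c)}:=\mathsf{pr}_2c^\bullet$. Put $(\widehat F\vec c)^\bullet:=(\varphi^\bullet,p_\varphi)$, where $\varphi$ is $F(\tau\vec c)$. The preceding clauses compute this pair from the data of $\vec c$.

Every clause is a fixed HoTT expression in the data of the subexpressions. So the translation commutes with substitution and respects judgemental equality of those data.

We now use induction on derivations, with two additions to the claim. For a formation judgement, $s_A:\mathsf{isSet}(A^\bullet)$, and for the propositional kinds also $p_A:\mathsf{isProp}(A^\bullet)$. For a type equality, the corresponding witnesses are judgementally equal as well.

The formation and code rules hold by the types of the fixed terms. The inclusions between kinds hold by cumulativity and the definition of $s_\varphi$. The structural, replacement and congruence rules follow from those of HoTT and the two properties just noted. Each introduction, elimination and $\beta$-rule is an instance of the corresponding HoTT rule, combined with the truncation rules in the case of $\vee$ and $\exists$. Finally, the decoding equations hold, witnesses included, because
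$$\mathsf{pr}_1(\varphi^\bullet,p_\varphi)\equiv\varphi^\bullet,\qquad\mathsf{pr}_2(\varphi^\bullet,p_\varphi)\equiv p_\varphi.$$
This completes the proof of the theorem. ∎
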